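\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}

\title[Collapsing Three Bodies]{Collapsing Three Bodies:\\Syzygy Counts and Lifetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider solutions of the Newtonian three-body problem that begin and end in a triple collision, and answer two questions about them raised by \textsc{Montgomery} in 2007. First, for all positive masses and every integer $n\ge0$, there is such a solution with exactly $n$ syzygies and no binary collision. It is equilateral at both ends, and a lightest body is in the middle at each syzygy. For even $n$ it is a brake orbit, so that three bodies released from rest can collapse after any prescribed number of syzygies. Second, at fixed energy the homothetic solution of \textsc{Lagrange} has strictly the shortest lifetime. For the first result we minimize the action with prescribed collinear instants, which is a convex problem in the squared mutual distances, and then select these instants by a retraction argument. The second result is a short consequence of \textsc{Gordon}'s action estimate.
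\end{abstract}

\maketitle

\section{Introduction}

\subsection{Three-body problem}
Three point masses $m_1,m_2,m_3>0$ with positions $q_1,q_2,q_3\in\R^2$ obey \textsc{Newton}'s equations
\begin{equation}\label{eq:newton}
 m_a\ddot q_a=\nabla_aU,\qquad
 U=\sum_{a<b}\frac{m_am_b}{r_{ab}},\qquad r_{ab}=|q_b-q_a|.
\end{equation}
We keep the center of mass at the origin, put $M=m_1+m_2+m_3$, and write
\[
 I=R^2=\sum_a m_a|q_a|^2,\qquad K=\frac12\sum_a m_a|\dot q_a|^2,\qquad V=RU .
\]
The function $V$ depends only on the shape of the triangle. The energy $h=K-U$ and the angular momentum $J=\sum_a m_a\,q_a\times\dot q_a$ are conserved.

A \emph{syzygy} is an instant at which the bodies are collinear. A \emph{brake orbit} is a solution whose velocities all vanish at some instant. An \emph{ejection--collision solution} is a solution on a bounded interval $(0,T)$ with $I\to0$ at both ends, and $T$ is its \emph{lifetime}. Binary collisions, if there are any, are regularized as usual. A triple collision is \emph{equilateral} if the ratios of the mutual distances tend to $1$.

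The simplest examples are homothetic. Let $V_L$ be the value of $V$ at the equilateral triangle, and let $V_E$ be its minimum over the collinear configurations with body~$3$ in the middle, which is attained at a central configuration of \textsc{Euler}. At energy $h<0$ the two corresponding homothetic solutions have lifetimes
\begin{equation}\label{eq:lifetimes}
 T_L(h)=\frac{2\pi V_L}{(2|h|)^{3/2}},\qquad T_E(h)=\frac{2\pi V_E}{(2|h|)^{3/2}} .
\end{equation}

\subsection{Main results}
\textsc{Montgomery} \cite{Mon07} proved that the homothetic solution of \textsc{Lagrange} is the only solution with $h<0$ and $J=0$ that has no syzygy. At the end of that paper he asked which numbers of syzygies an ejection--collision solution can have, and whether every finite number occurs. Our principal result gives a positive answer, with no restriction on the masses.

\begin{theorem}\label{thm:count}
Let the masses be arbitrary, labelled so that $m_3\le\min\{m_1,m_2\}$. For every $h<0$ and every integer $n\ge0$ there is an ejection--collision solution of \eqref{eq:newton} on an interval $(0,T)$, with energy $h$ and $J=0$, such that:
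\begin{enumerate}
\item there is no collision in $(0,T)$, and both triple collisions are equilateral;
\item there are exactly $n$ syzygies, and body~$3$ is in the middle at each of them;
\item $r_{ab}(T-t)=r_{ab}(t)$ for all pairs, and for even $n$ the bodies are at rest at time $T/2$;
\item $T\le T_E(h)<2T_L(h)$.
\end{enumerate}
\end{theorem}

The second half of the solution with $n=2k$ gives a statement about free fall.

\begin{corollary}\label{cor:fall}
For all positive masses and every $k\ge0$ there is a noncollinear configuration which, released from rest, has exactly $k$ syzygies, has no binary collision, and ends in a triple collision.
\end{corollary}

In the same place \textsc{Montgomery} asked whether \textsc{Lagrange}'s solution minimizes the lifetime at fixed energy. This is true as well, and much easier.

\begin{theorem}\label{thm:life}
For all positive masses, every ejection--collision solution of energy $h<0$ has lifetime $T\ge T_L(h)$. Equality holds only for the homothetic solution of \textsc{Lagrange}.
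\end{theorem}

\subsection{Related Research and Literature}
Ejection--collision solutions have mostly been constructed from the flow near the blown-up triple collision. For two equal masses one can work in the isosceles subproblem, where \textsc{Devaney} \cite{Dev80}, \textsc{Moeckel} \cite{Moe81} and \textsc{Sim\'o} and \textsc{Mart\'inez} \cite{SM88} obtained collision orbits that oscillate many times about \textsc{Euler}'s configuration. In the planar problem, \textsc{Moeckel} \cite{Moe89} found infinitely many ejection--collision solutions for generic masses; this is the background of the question in \cite{Mon07}. Long blocks of repeated syzygies also underlie the periodic orbits of \textsc{Moeckel} and \textsc{Montgomery} \cite{MM15} for nearly equal masses. As far as we know, a solution with each prescribed number of syzygies was not available for general masses. The finer question of prescribing the whole sequence of middle bodies is part of Problem~4 in the list \cite{ACS12}. Theorem~\ref{thm:count} realizes one sequence of every length.

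Free fall up to the first syzygy is studied in \cite{MMV12,LOSQ26}. Free falls that end in triple collision were located numerically by \textsc{Tanikawa} and \textsc{Mikkola} \cite{TM15}.

Several ingredients of our proof are known. Building a solution with a prescribed number of zeros from variationally constructed pieces goes back, for scalar equations, to \textsc{Nehari} \cite{Neh61} and \textsc{Hempel} \cite{Hem71}. The use of squared distances, with no fixed ambient dimension, follows \textsc{Albouy} and \textsc{Chenciner} \cite{AC98}. The absence of collisions in minimizers with fixed ends is due to \textsc{Marchal} \cite{Mar02}; we need a version with constraints and prove it directly. The reflection argument for syzygies appears in \cite{CM00}. That a motion spiralling about a central configuration does not minimize the action is shown in \cite{BS08,MMS18}. Our selection of the collinear instants uses the retract principle of \textsc{Wa\.zewski} \cite{Waz47}.

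\subsection{Structure}
Section~\ref{sc:prelim} fixes coordinates and collects facts about central configurations and collisions. Theorem~\ref{thm:count} is proved in Section~\ref{sc:count}, and Theorem~\ref{thm:life} in Section~\ref{sc:life}. Section~\ref{sc:outlook} describes what the method leaves open.

\section{Preliminaries}\label{sc:prelim}
From now on $m_3\le\min\{m_1,m_2\}$. If $q(t)$ is a solution of energy $h$, then for $\rho>0$
\begin{equation}\label{eq:scaling}
 \rho^{-1}q(\bar t+\rho^{3/2}t)
\end{equation}
is a solution of energy $\rho h$. It therefore suffices to prove Theorem~\ref{thm:count} with $T=1$ and unspecified $h<0$.

\subsection{Jacobi coordinates}
For $i\in\{1,2\}$ let $j=3-i$, $m=m_i+m_3$, $\mu=m_im_3/m$ and $\nu=m_jm/M$, and put
\[
 r=q_3-q_i,\qquad s=q_j-\frac{m_iq_i+m_3q_3}{m},\qquad f_i=r\cdot s .
\]
Except in $f_i$, we suppress the dependence on $i$. We have
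\begin{equation}\label{eq:sides}
 q_j-q_i=s+\frac{m_3}{m}r,\qquad q_j-q_3=s-\frac{m_i}{m}r,
\end{equation}
and
\[
 I=\mu|r|^2+\nu|s|^2,\qquad 2K=\mu|\dot r|^2+\nu|\dot s|^2,\qquad
 J=\mu\,r\times\dot r+\nu\,s\times\dot s .
\]
Equations \eqref{eq:newton} become
\begin{equation}\label{eq:rs}
 \ddot r=-\frac{m\,r}{|r|^3}+m_j\Bigl(\frac{q_j-q_3}{r_{j3}^3}-\frac{q_j-q_i}{r_{12}^3}\Bigr),\qquad
 \ddot s=-\frac Mm\Bigl(m_3\frac{q_j-q_3}{r_{j3}^3}+m_i\frac{q_j-q_i}{r_{12}^3}\Bigr).
\end{equation}
They imply the torque equation (compare \cite{LOSQ26} for equal masses)
\begin{equation}\label{eq:torque}
 \frac{\mathrm d}{\mathrm dt}(r\times\dot r)=m_j\,(r\times s)\,\bigl(r_{j3}^{-3}-r_{12}^{-3}\bigr).
\end{equation}

At a collision-free collinear configuration, $f_1$ and $f_2$ are positive if body~$3$ is in the middle, and $f_i$ is negative if body~$i$ is in the middle.

\begin{lemma}\label{lem:monotone}
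For fixed $|r|,|s|>0$, the potential $U$ is a strictly decreasing function of $f_i$ in the range $f_i\le0$.
\end{lemma}

\begin{proof}
By \eqref{eq:sides},
\[
 \frac{\partial U}{\partial f_i}=m_j\mu\,\bigl(r_{j3}^{-3}-r_{12}^{-3}\bigr),\qquad
 r_{12}^2-r_{j3}^2=2f_i-\frac{m_i-m_3}{m}|r|^2 .
\]
Since $m_i\ge m_3$, the second expression is negative for $f_i<0$, and then so is the first.
\end{proof}

\subsection{Matrix formulation}
A centered configuration in $\R^d$ is described by the $d\times2$ matrix $Q=(\sqrt\mu\,r\ \ \sqrt\nu\,s)$, formed with $i=1$. In the Frobenius norm, $R=|Q|$ and $K=\frac12|\dot Q|^2$. There are constant vectors $c_{ab}\in\R^2$ with $q_b-q_a=Qc_{ab}$ and $|c_{ab}|^2=m_a^{-1}+m_b^{-1}$. As in \cite{LOSQ26}, we write \eqref{eq:newton} as
\begin{equation}\label{eq:S}
 \ddot Q=-QS,\qquad S=\sum_{a<b}\frac{m_am_b}{r_{ab}^3}\,c_{ab}c_{ab}^\top,\qquad
 \tr S=\sum_{a<b}\frac{m_a+m_b}{r_{ab}^3}.
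\end{equation}
The quantities $I$, $U$, $S$, $f_1$ and $f_2$ depend only on the mutual distances. The \emph{action} of an $H^1$ path is $A(Q)=\int(K+U)\dd t$. For three bodies, additional space dimensions do not lower it.

\begin{lemma}[Flattening]\label{lem:flat}
For every $H^1$ path $\widetilde Q\colon[0,1]\to\R^{d\times2}$ with $d\ge2$, there is an $H^1$ path $Q\colon[0,1]\to\R^{2\times2}$ with the same mutual distances at all times and with $A(Q)\le A(\widetilde Q)$.
\end{lemma}

\begin{proof}
Fix $N$ and write $\widetilde Q(l/N)=W_lQ_l$, where $Q_l\in\R^{2\times2}$ and $W_l\colon\R^2\to\R^d$ is a linear isometry. The matrix $W_l^\top W_{l+1}$ has operator norm at most $1$, so it is a convex combination of elements of $\mathrm O(2)$. Hence some $O\in\mathrm O(2)$ satisfies
\[
 \langle Q_l,OQ_{l+1}\rangle\ge\langle W_lQ_l,W_{l+1}Q_{l+1}\rangle .
\]
Replacing $(W_{l+1},Q_{l+1})$ by $(W_{l+1}O^\top,OQ_{l+1})$, successively for $l=0,1,\dots$, we obtain
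\[
 |Q_{l+1}-Q_l|\le\bigl|\widetilde Q((l+1)/N)-\widetilde Q(l/N)\bigr| .
\]
The piecewise linear path through the $Q_l$ thus has no larger kinetic integral than $\widetilde Q$. As $N\to\infty$, a subsequence converges uniformly and weakly in $H^1$, and its limit has the required properties.
\end{proof}

\subsection{Central configurations}
A configuration is \emph{central} with multiplier $\lambda$ if $QS=\lambda Q$. By the theorem of \textsc{Lagrange}, it is then equilateral or collinear.

\begin{lemma}\label{lem:V}
We have $V\ge V_L$, with equality only at equilateral triangles, and $V_E<2V_L$.
\end{lemma}

\begin{proof}
Let $\kappa=\sum_{a<b}m_am_b$. Since $MI=\sum_{a<b}m_am_br_{ab}^2$, \textsc{H\"older}'s inequality gives $\kappa\le U^{2/3}(MI)^{1/3}$, with equality exactly when the three distances agree. Thus $V\ge V_L=\kappa^{3/2}M^{-1/2}$. The collinear configuration with $r_{12}=1$ and $r_{13}=r_{23}=\frac12$ has $U<2\kappa$ and $MI<\kappa$, so $V_E<2V_L$.
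\end{proof}

\begin{lemma}\label{lem:euler}
At a collinear central configuration with multiplier $\lambda$ and with body~$3$ in the middle, $S$ has an eigenvalue greater than $2\lambda$.
\end{lemma}

\begin{proof}
Scale so that $r_{12}=1$, and put $\alpha=r_{13}$ and $\beta=r_{23}=1-\alpha$. The relative accelerations of the three pairs give
\begin{gather*}
 \lambda=m_1+m_2+m_3(\alpha^{-2}+\beta^{-2}),\\
 \frac{m_1+m_3}{\alpha^3}=\lambda+m_2(\beta^{-1}+\beta^{-2}),\qquad
 \frac{m_2+m_3}{\beta^3}=\lambda+m_1(\alpha^{-1}+\alpha^{-2}).
\end{gather*}
By \eqref{eq:S} and $m_1,m_2\ge m_3$,
\[
 \tr S=2\lambda+m_1(1+\alpha^{-1}+\alpha^{-2})+m_2(1+\beta^{-1}+\beta^{-2})>3\lambda .
\]
One of the two eigenvalues of $S$ is $\lambda$, and the claim follows.
\end{proof}

\subsection{Triple collisions}
We use two classical results. The first is due to \textsc{Sundman} (see \cite[\S12]{SM71} or \cite[Chapter~V]{Win41}). If a collision-free solution on $(0,\bar t)$ has $I\to0$ as $t\to0$, then the numbers $t^{-2/3}r_{ab}(t)$ converge to the mutual distances of a central configuration $Q^0$ with multiplier $2/9$, and $t\dot R/R\to2/3$. In particular,
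\begin{equation}\label{eq:sundman}
 \dot R>0\ \text{ for small }t,\qquad \tfrac12R\dot R^2\to V(Q^0).
\end{equation}

The second is due to \textsc{Gordon} \cite{Gor77}. For a constant $v>0$, the minimum of $\int_0^T(\frac12\dot R^2+v/R)\dd t$ over nonnegative $R\in H_0^1(0,T)$ is $\frac32(2\pi v)^{2/3}T^{1/3}$. It is attained by the radial \textsc{Kepler} motion of period $T$. Together with Lemma~\ref{lem:V}, this gives
\begin{equation}\label{eq:gordon}
 A(Q)\ge\int_0^T\Bigl(\frac12\dot R^2+\frac{V_L}R\Bigr)\dd t\ge A_L\,T^{1/3},\qquad A_L:=\tfrac32(2\pi V_L)^{2/3},
\end{equation}
for every $H^1$ path with $Q(0)=Q(T)=0$. The homothetic solution of \textsc{Euler} with lifetime $1$ has action
\begin{equation}\label{eq:AE}
 A_E:=\tfrac32(2\pi V_E)^{2/3}<2^{2/3}A_L .
\end{equation}

\begin{definition}[Tame solutions]
A collision-free solution on an open interval is \emph{tame} if $f_1,f_2\ge0$ along it and
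\begin{equation}\label{eq:stable}
 \int u^\top Su\dd t\le\int|\dot u|^2\dd t
\end{equation}
for every compactly supported $C^1$ function $u$ with values in $\R^2$.
\end{definition}

Tameness is preserved by the scaling \eqref{eq:scaling}.

\begin{lemma}\label{lem:tame}
Let $Q^0$ be central with multiplier $2/9$. Suppose that the mutual distances of a sequence of tame solutions converge to those of $t^{2/3}Q^0$, uniformly on compact subsets of $(0,\infty)$. Then $Q^0$ is equilateral.
\end{lemma}

\begin{proof}
Both conditions pass to the limit, so $t^{2/3}Q^0$ is tame. If $Q^0$ is collinear, then $f_1,f_2\ge0$ places body~$3$ in the middle. Along this solution $S=t^{-2}S(Q^0)$. Taking $u$ to be a scalar function times the eigenvector from Lemma~\ref{lem:euler}, we find
\[
 \frac49\int_0^\infty\frac{\varphi^2}{t^2}\dd t\le\int_0^\infty\dot\varphi^2\dd t\qquad\text{for all }\varphi\in C_c^1(0,\infty).
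\]
This is false, because the constant $\frac14$ in \textsc{Hardy}'s inequality is optimal.
\end{proof}

\section{Proof of Theorem \ref{thm:count}}\label{sc:count}
The case $n=0$ is \textsc{Lagrange}'s solution, so we fix $n\ge1$.

We first minimize the action among paths for which body~$3$ divides the segment between the other two in prescribed ratios at $n$ prescribed times (Section~\ref{ss:min}). A minimizer consists of $n+1$ solution arcs. They fit together if their energies agree and the velocities along the line of the bodies do not jump, and these are the conditions for the minimal action to be stationary in the times and ratios (Section~\ref{ss:dep}). We then find a stationary point subject to lower bounds on the lengths of the arcs (Section~\ref{ss:choice}). It remains to show that sufficiently small lower bounds do not affect the energies. This is done for the interior arcs in Section~\ref{ss:short} and for the two outer arcs in Section~\ref{ss:first}.

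\subsection{Minimizers with prescribed nodes}\label{ss:min}

\begin{definition}[Nodes and arcs]
Let $\tau=(\tau_0,\dots,\tau_n)$ have positive entries with sum $1$, and let $\theta\in(0,1)^n$. Put $t_0=0$ and $t_{k+1}=t_k+\tau_k$. We call $t_1,\dots,t_n$ the \emph{nodes} and $(t_k,t_{k+1})$ the $k$th \emph{arc}. A path $Q\in H^1([0,1],\R^{2\times2})$ is \emph{admissible} if
\begin{equation}\label{eq:constraint}
 Q(0)=Q(1)=0,\qquad q_3(t_k)-q_1(t_k)=\theta_k\bigl(q_2(t_k)-q_1(t_k)\bigr)\quad(1\le k\le n).
\end{equation}
The infimum of $A$ over admissible paths is denoted by $F(\tau,\theta)$.
\end{definition}

The infimum is finite, since one may use a homothetic ejection--collision solution on each arc. It is attained by the direct method. Conditions \eqref{eq:constraint} make sense in every dimension and depend only on the mutual distances. By Lemma~\ref{lem:flat}, a minimizer therefore also minimizes among the paths in $\R^{d\times2}$ that satisfy them.

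\begin{lemma}\label{lem:unique}
All minimizers for $(\tau,\theta)$ have the same mutual distances. They have no collision in $(0,1)$, and they satisfy \eqref{eq:stable} for every $u\in C_c^1((0,1),\R^2)$ with
\begin{equation}\label{eq:test}
 u(t_k)\cdot c_{13}=\theta_k\,u(t_k)\cdot c_{12}\qquad(1\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ and $Q'$ be minimizers. Stack $Q/\sqrt2$ and $Q'/\sqrt2$ into a $4\times2$ matrix. The resulting path satisfies \eqref{eq:constraint}, and its kinetic energy and squared distances are the averages of those of $Q$ and $Q'$. Since $x\mapsto x^{-1/2}$ is strictly convex, its action is less than $F$ unless the distances of $Q$ and $Q'$ coincide.

Next, append the row $\gamma u^\top$ to $Q$. By \eqref{eq:test} this path also satisfies \eqref{eq:constraint}, so
\[
 \sum_{a<b}m_am_b\int_0^1\Bigl(\frac1{r_{ab}}-\frac1{\sqrt{r_{ab}^2+\gamma^2(u\cdot c_{ab})^2}}\Bigr)\dd t\le\frac{\gamma^2}2\int_0^1|\dot u|^2\dd t .
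\]
Dividing by $\gamma^2/2$ and letting $\gamma\to0$ gives \eqref{eq:stable}, by \textsc{Fatou}'s lemma.

Given $\bar t\in(0,1)$, take $u$ supported near $\bar t$ and equal, on a smaller neighborhood, to a constant vector $\omega$ with all $\omega\cdot c_{ab}\ne0$. If $\bar t=t_k$, we choose $\omega\cdot c_{12}=1$ and $\omega\cdot c_{13}=\theta_k$, so that $\omega\cdot c_{32}=1-\theta_k$. Then \eqref{eq:stable} shows that each $r_{ab}^{-3}$ is integrable near $\bar t$. A collision at $\bar t$ would give $r_{ab}\le C|t-\bar t|^{1/2}$, which contradicts this.
\end{proof}

Thus a minimizer solves \eqref{eq:newton} on each arc and is smooth up to each node from either side. We write $h_k$ for its energy on the $k$th arc.

\begin{lemma}\label{lem:arcs}
Every minimizer has the following properties.
\begin{enumerate}
\item $J=0$ on every arc.
\item $\dot I$ is absolutely continuous on $[0,1]$ and vanishes at both ends, and $\ddot I=4K-2U$. In particular,
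\begin{equation}\label{eq:virial}
 \int_0^1U\dd t=2\int_0^1K\dd t=\tfrac23A(Q),\qquad|\dot I|\le4A(Q).
\end{equation}
\item On each arc, either the bodies move on a fixed line or there is no syzygy.
\item The solution on each arc is tame.
\item The triple collisions at $t=0$ and $t=1$ are equilateral.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\chi\in C^1[0,1]$, rotating $Q(t)$ by the angle $\gamma\chi(t)$ or multiplying it by $1+\gamma\chi(t)$ preserves admissibility. Differentiating the action at $\gamma=0$ gives
\[
 \int_0^1\dot\chi J\dd t=0,\qquad\int_0^1\bigl(\chi(2K-U)+\tfrac12\dot\chi\dot I\bigr)\dd t=0 .
\]
This proves (1) and (2).

Suppose there is a syzygy at a time $\bar t$ inside an arc. Reflecting the path on $[\bar t,1]$ in the line of the bodies gives another minimizer, which is also smooth at $\bar t$. So the velocities at $\bar t$ lie along that line, and the solution stays on it throughout the arc. This is (3).

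For (4), Lemma~\ref{lem:unique} leaves only $f_i\ge0$ to be checked. This holds at $0$, at $1$ and at the nodes. Suppose that $(t',t'')$ is a component of $\{f_i<0\}$. It contains no node, and $r\cdot s=0$ at its ends. On $[t',t'']$ replace $(r,s)$ by $(|r|e,|s|e')$, where $e,e'$ are fixed orthonormal vectors chosen so that the path is continuous at $t'$. Apply a fixed orthogonal map on $[t'',1]$ to make it continuous at $t''$. The new path is admissible, its kinetic energy is not larger, and by Lemma~\ref{lem:monotone} its potential is strictly smaller on $(t',t'')$. This contradicts minimality.

For (5), apply Lemma~\ref{lem:tame} to the rescalings $\rho^{-1}Q(\rho^{3/2}t)$ of the first arc as $\rho\to0$. Their distances converge by \textsc{Sundman}'s theorem. The other end follows by reversing time.
\end{proof}

We call an arc \emph{flat} in the first case of (3). By (5), the first and last arcs are not flat.

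Two minimizers differ on each arc by a constant orthogonal map. This is clear on a flat arc. On any other arc we have $Q'=O(t)Q$ with $O(t)\in\mathrm O(2)$ smooth, and the vanishing of both angular momenta gives $\dot O=0$.

\subsection{Dependence on the nodes}\label{ss:dep}
At the node $t_k$ let $e_k=(q_2-q_1)/r_{12}$, and let $e_k^\perp$ be its rotation by $\pi/2$. The configuration and the one-sided velocities can be written as
\[
 Q(t_k)=e_kx_k^\top,\qquad\dot Q(t_k\pm)=e_k(p_k^\pm)^\top+e_k^\perp(w_k^\pm)^\top,\qquad x_k,\,p_k^\pm,\,w_k^\pm\in\R^2 .
\]
The quantities $x_k$, $p_k^\pm$ and $h_k$ do not depend on the choice of minimizer. Parts (1) and (2) of Lemma~\ref{lem:arcs} give
\begin{equation}\label{eq:orth}
 w_k^\pm\cdot x_k=0,\qquad(p_k^--p_k^+)\cdot x_k=0 .
\end{equation}
Let $\Theta(x)=(x\cdot c_{13})/(x\cdot c_{12})$, so that $\Theta(x_k)=\theta_k$. The gradient $\nabla\Theta(x_k)$ is nonzero and orthogonal to $x_k$. Hence there are numbers $g_k$ with
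\begin{equation}\label{eq:g}
 p_k^--p_k^+=g_k\nabla\Theta(x_k).
\end{equation}

\begin{proposition}\label{prop:C1}
The function $F$ is continuously differentiable, and
\[
 \mathrm dF=-\sum_{k=0}^nh_k\dd\tau_k+\sum_{k=1}^ng_k\dd\theta_k .
\]
\end{proposition}

\begin{proof}
Write $z=(\tau,\theta)$, and let $D(z)$ be the linear form on the right. Let $Q$ be a minimizer for $z$. Add $\sum_k\chi_k(t)e_k\xi_k^\top$ to it, where the $\xi_k\in\R^2$ are small and the smooth cutoff $\chi_k$ is supported near $t_k$ with $\chi_k(t_k)=1$. Then reparametrize the $k$th arc affinely to length $\tau_k'$. The result is admissible for $\tau'$ and $\theta_k'=\Theta(x_k+\xi_k)$.

Its action is a smooth function of $(\tau',\xi)$. At $(\tau,0)$ its gradient in $\xi_k$ is $p_k^--p_k^+$, by integration by parts, and its derivative in $\tau_k'$ is $\tau_k^{-1}\int_{t_k}^{t_{k+1}}(U-K)\dd t=-h_k$. Therefore
\begin{equation}\label{eq:super}
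 F(z')\le F(z)+D(z)(z'-z)+o(|z'-z|).
\end{equation}

Now let $z^l\to z$. By \eqref{eq:super}, minimizers for $z^l$ are bounded in $H^1$. Every subsequence has a further subsequence that converges weakly and uniformly to a path admissible for $z$, of action at most $\liminf F(z^l)$ along it. By \eqref{eq:super} again, the limit is a minimizer and $F(z^l)\to F(z)$. The limit is collision-free, so on either side of each node the accelerations are uniformly bounded and the one-sided velocities converge. Hence $D(z^l)\to D(z)$.

Since $F$ and $D$ are continuous, \eqref{eq:super} implies that $F(z')-F(z)$ is at most the integral of $D$ along the segment from $z$ to $z'$. Exchanging $z$ and $z'$ gives equality.
\end{proof}

From now on we only consider minimizers with action at most $A_E$. They satisfy
\begin{equation}\label{eq:holder}
 |Q(t)-Q(t')|\le\sqrt{2A_E\,|t-t'|}.
\end{equation}
The next lemma shows that moving a node away from a binary collision lowers $F$.

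\begin{lemma}\label{lem:binary}
For each $\varepsilon>0$ there is $\delta>0$ with the following property. If all $\tau_l\ge\varepsilon$ and $F(\tau,\theta)\le A_E$, then $g_k<0$ whenever $\theta_k\le\delta$, and $g_k>0$ whenever $\theta_k\ge1-\delta$.
\end{lemma}

\begin{proof}
Exchanging bodies $1$ and $2$ replaces each $\theta_k$ by $1-\theta_k$, so it suffices to treat small $\theta_k$. We use the coordinates $r,s$ with $i=1$ and shift time so that $t_k=0$. The positive constants $c,C$ depend only on $\varepsilon$ and the masses.

The test function from the proof of Lemma~\ref{lem:unique} gives $\int_{-\varepsilon/2}^{\varepsilon/2}r_{12}^{-3}\dd t\le C$. With \eqref{eq:holder}, this implies $c\le r_{12}(0)\le C$. Thus $\varrho:=|r(0)|=\theta_kr_{12}(0)$ is comparable to $\theta_k$. By \eqref{eq:holder} there is a fixed $t_*\in(0,\varepsilon)$ such that $r_{12},r_{23}\ge c$ on $[0,t_*]$. On this interval \eqref{eq:rs} gives
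\[
 \ddot f_1=2\,\dot r\cdot\dot s-\frac{m f_1}{|r|^3}+O(1).
\]
We have $f_1\ge0$ and $\int|\dot r||\dot s|\dd t\le C$. From
\[
 0\le f_1(t_*)=f_1(0)+t_*\dot f_1(0+)+\int_0^{t_*}(t_*-t)\ddot f_1\dd t
\]
we therefore obtain
\begin{equation}\label{eq:fdot}
 \dot f_1(0+)\ge\frac m2\int_0^{t_*/2}\frac{f_1}{|r|^3}\dd t-C .
\end{equation}

Since $|h_k|\le A_E/\varepsilon$, we have $K\le C/\varrho$ as long as $|r|\ge\varrho/2$. Hence $|r(t)-r(0)|\le\varrho/2$ and $|s(t)-s(0)|\le\varrho$ for $0\le t\le c\varrho^{3/2}$. The vectors $r(0)$ and $s(0)$ are positive multiples of $e_k$, and $|s(0)|\ge c$. For small $\varrho$ it follows that $f_1/|r|^3\ge c\varrho^{-2}$ during this time. So the integral in \eqref{eq:fdot} is at least $c\varrho^{-1/2}$.

On the other hand, $\dot f_1(0+)=|s(0)|\,\dot r(0+)\cdot e_k+O(\varrho^{1/2})$. Thus $\dot r(0+)\cdot e_k>0$ for small $\varrho$, and reversing time gives $\dot r(0-)\cdot e_k<0$. The first component of $p_k^--p_k^+$ is therefore negative. The first component of $\nabla\Theta(x_k)$ is positive, because $\Theta=|r|/(|s|+m_3|r|/m)$. Now \eqref{eq:g} gives $g_k<0$.
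\end{proof}

\subsection{Choice of the nodes}\label{ss:choice}
We look for a point that satisfies the first-order conditions for a maximum in $\tau$ and a minimum in $\theta$, and at which the action is still at most $A_E$.

\begin{lemma}\label{lem:saddle}
Let $P$ and $Y$ be compact convex polytopes, and let $F$ be $C^1$ near $P\times Y$. Suppose that $F\le c$ on $P\times\{y_0\}$ for some $y_0\in Y$. Then there is $(\tau,y)\in P\times Y$ with $F(\tau,y)\le c$ at which
\begin{equation}\label{eq:saddle}
 \partial_\tau F\cdot(\tau'-\tau)\le0\le\partial_yF\cdot(y'-y)\qquad\text{for all }\tau'\in P,\ y'\in Y .
\end{equation}
\end{lemma}

\begin{proof}
The interior and boundary of $P$ are taken in its affine hull. Suppose that the compact set $N=\{F\le c\}\cap(P\times Y)$ contains no such point. Then for each $(\tau,y)\in N$ there are $\tau'\in\operatorname{int}P$, $y'\in Y$ and $\lambda\ge0$ with
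\[
 \mathrm dF\bigl(\tau-\tau',\lambda(y'-y)\bigr)<0 .
\]
Indeed, take $\lambda=0$ if the first inequality in \eqref{eq:saddle} fails, and take $\lambda$ large if the second fails. A smooth partition of unity now gives a vector field
\[
 Z(\tau,y)=\sum_l\chi_l(\tau,y)\bigl(\tau-\tau^l,\lambda^l(y^l-y)\bigr),\qquad\tau^l\in\operatorname{int}P,\quad y^l\in Y,\quad\lambda^l\ge0,
\]
defined near $N$, such that $\mathrm dF(Z)$ is bounded above on $N$ by a negative constant.

Along a forward trajectory starting in $N$, the component $y$ stays in $Y$ and $F$ decreases. So the trajectory stays in $N$ as long as $\tau\in P$, and it must reach $\partial P$ in bounded time. There its $\tau$-component points strictly outward across every facet containing $\tau$. The exit point thus depends continuously on the initial point. Starting from $(\tau,y_0)$, we obtain a retraction of $P$ onto $\partial P$, which is impossible.
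\end{proof}

Put $H=(4\pi V_L)^{2/3}$. By \eqref{eq:AE} we have $\frac23A_E<H$, so we can fix $\eta_0>0$ with
\begin{equation}\label{eq:eta0}
 \tfrac23A_E\le H\bigl(1-(n+1)\eta_0\bigr).
\end{equation}
For $0<\varepsilon\le\eta\le\eta_0$ let
\[
 P(\eta,\varepsilon)=\Bigl\{\tau\ \Big|\ \sum_k\tau_k=1,\ \ \tau_0,\tau_n\ge\eta,\ \ \tau_k\ge\varepsilon\ \text{ for }0<k<n\Bigr\}.
\]
An arc is \emph{tight} if its length equals its lower bound. The arcs with $0<k<n$ are \emph{interior}.

\begin{proposition}[Balanced paths]\label{prop:balanced}
There are $\tau\in P(\eta,\varepsilon)$ and $\theta\in(0,1)^n$ whose minimizers satisfy:
\begin{enumerate}
\item $A(Q)\le A_E$ and $r_{ab}(1-t)=r_{ab}(t)$, and $\tau_k=\tau_{n-k}$;
\item $p_k^+=p_k^-$ at every node;
\item for some $h\in[-H,0)$ we have $h_k\ge h$ on all arcs, with equality on every arc that is not tight.
\end{enumerate}
\end{proposition}

We call such a minimizer \emph{$(\eta,\varepsilon)$-balanced}.

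\begin{proof}
Let $\theta_E$ be the ratio $r_{13}/r_{12}$ in \textsc{Euler}'s configuration, and put $y_0=(\theta_E,\dots,\theta_E)$. \textsc{Euler}'s homothetic solution is admissible for $(\tau,y_0)$ whatever $\tau$ is, so $F(\tau,y_0)\le A_E$. Take $\delta$ from Lemma~\ref{lem:binary}, so small that $y_0\in Y=[\delta,1-\delta]^n$.

By time reversal, $F$ is invariant under reversing the order of the entries of $\tau$ and $\theta$. Apply Lemma~\ref{lem:saddle} to the parts of $P(\eta,\varepsilon)$ and $Y$ fixed by this reversal. At the resulting point $\mathrm dF$ is invariant under the reversal. Averaging $\tau'$ and $y'$ with their reversals shows that \eqref{eq:saddle} holds for all $\tau'\in P(\eta,\varepsilon)$ and $y'\in Y$.

The reversal of a minimizer is a minimizer for the same data, so Lemma~\ref{lem:unique} gives (1). By Lemma~\ref{lem:binary} and \eqref{eq:saddle}, $\theta$ is an interior point of $Y$. Hence all $g_k$ vanish, which is (2).

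If the $k$th arc is not tight, we may transfer length from it to any other arc $l$, and \eqref{eq:saddle} gives $h_k\le h_l$. So all arcs that are not tight have the energy $h=\min_lh_l$. By \eqref{eq:virial}, $\sum_l\tau_lh_l=-A(Q)/3$, and so $h<0$. The arcs that are not tight have total length at least $1-(n+1)\eta$, and $|h|\le U$ on them. Now \eqref{eq:virial} and \eqref{eq:eta0} give $|h|\le H$.
\end{proof}

\subsection{Short interior arcs}\label{ss:short}

\begin{lemma}\label{lem:size}
For each $\eta\le\eta_0$ there is $\rho>0$ such that, for every $\varepsilon\le\eta$, every $(\eta,\varepsilon)$-balanced path has $R\ge\rho$ on $[\eta,1-\eta]$.
\end{lemma}

\begin{proof}
On a balanced path,
\begin{equation}\label{eq:convex}
 \ddot I=2U+4h_k\ge2V_LI^{-1/2}-4H .
\end{equation}
If the lemma fails, a sequence of balanced paths converges weakly and uniformly to a path $Q$ with $A(Q)\le A_E$ and $I(\bar t)=I(1-\bar t)=0$ for some $\bar t\in[\eta,\frac12]$. In the sense of distributions, the limit satisfies $\ddot I\ge-4H$ on $(0,1)$, and it satisfies the inequality in \eqref{eq:convex} where $I>0$.

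Let $I_*$ be the maximum of $I$ on $[0,\bar t]$. It is positive because the action is finite. As $I$ cannot be strictly convex near a maximum, \eqref{eq:convex} gives $I_*\ge V_L^2/(4H^2)$. From $\ddot I\ge-4H$ we get $I_*\le H\bar t^{\,2}/2$. Therefore
\[
 \bar t^{\,2}\ge\frac{V_L^2}{2H^3}=\frac1{32\pi^2},\qquad\text{so}\qquad\bar t>\frac1{27}.
\]
Applying \eqref{eq:gordon} on $[0,\bar t]$, $[\bar t,1-\bar t]$ and $[1-\bar t,1]$ gives
\[
 A(Q)\ge A_L\bigl(2\bar t^{\,1/3}+(1-2\bar t)^{1/3}\bigr).
\]
The bracket is concave in $\bar t$. It equals $2^{2/3}$ at $\bar t=\frac12$, and it exceeds $1.6>2^{2/3}$ at $\bar t=\frac1{27}$. Hence $A(Q)\ge2^{2/3}A_L$, contrary to \eqref{eq:AE}.
\end{proof}

\begin{lemma}\label{lem:short}
For each $\eta\le\eta_0$ there is $\varepsilon(\eta)\in(0,\eta]$ such that every tight interior arc of an $(\eta,\varepsilon(\eta))$-balanced path is flat.
\end{lemma}

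\begin{proof}
Here constants depend only on $\eta$ and the masses. Consider an interior arc $(t_k,t_{k+1})$ of length $\varepsilon$ that is not flat. Choose $i\in\{1,2\}$ with $r_{i3}(t_k)\le r_{j3}(t_k)$. By Lemma~\ref{lem:size} and \eqref{eq:holder}, if $\varepsilon$ is small, then $r_{12}$, $r_{j3}$ and $|s|$ lie between two positive constants on the arc.

Let $\psi\in[0,\pi/2]$ be the angle between $r$ and $s$, and let $\ell=\mu\,r\times\dot r=-\nu\,s\times\dot s$. The angle vanishes at both nodes and is positive between them. Using \eqref{eq:torque} and $|r_{j3}-r_{12}|\le|r|$, we find
\begin{equation}\label{eq:psi}
 |\dot\psi|=|\ell|\Bigl(\frac1{\mu|r|^2}+\frac1{\nu|s|^2}\Bigr)\le C\frac{|\ell|}{|r|^2},\qquad|\dot\ell|\le C|r|^2\psi .
\end{equation}
Let $\psi$ attain its maximum $\bar\psi>0$ at $\bar t$. Then $\ell(\bar t)=0$. We claim that on at least one of the intervals $[t_k,\bar t]$ and $[\bar t,t_{k+1}]$,
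\begin{equation}\label{eq:claim}
 |r(t')|\le2|r(t)|\qquad\text{whenever $t'$ lies between $\bar t$ and $t$.}
\end{equation}

Consider a time on the arc at which $r\cdot\dot r=0$. Then $|s\cdot\dot s|\le C$ by \eqref{eq:virial}, and $|s\times\dot s|\le C|r||\dot r|$ because $J=0$. Hence
\[
 \frac\mu2|\dot r|^2\bigl(1+C|r|^2\bigr)+C\ge K=U+h_k\ge\frac{\mu m}{|r|}-H .
\]
So there is a constant $\varrho>0$ such that, if also $|r|\le\varrho$, then $|\dot r|^2\ge\frac32m/|r|$ and, by \eqref{eq:rs},
\[
 \frac{\mathrm d}{\mathrm dt}(r\cdot\dot r)=|\dot r|^2-\frac m{|r|}+O(1)>0 .
\]
If $|r|\le\varrho$ on the whole arc, then $r\cdot\dot r$ can change sign only from negative to positive. In that case $|r|$ increases as we move from $\bar t$ towards one of the two nodes, and \eqref{eq:claim} holds. If $|r|>\varrho$ somewhere on the arc, then \eqref{eq:claim} follows from \eqref{eq:holder} for small $\varepsilon$.

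On the interval where \eqref{eq:claim} holds, \eqref{eq:psi} gives $|\ell(t)|\le C\varepsilon\bar\psi\,|r(t)|^2$, and then $|\dot\psi|\le C\varepsilon\bar\psi$. Integrating up to the node yields $\bar\psi\le C\varepsilon^2\bar\psi$. This is impossible for small $\varepsilon$.
\end{proof}

\begin{corollary}\label{cor:interior}
All interior arcs of an $(\eta,\varepsilon(\eta))$-balanced path have energy $h$.
\end{corollary}

\begin{proof}
Since $p_k^+=p_k^-$, we have
\begin{equation}\label{eq:jump}
 h_k-h_{k-1}=\tfrac12\bigl(|w_k^+|^2-|w_k^-|^2\bigr).
\end{equation}
The energy of a flat arc is therefore at most that of either neighbor. Let the $k$th arc be tight and interior, and let the $l$th arc be a nearest one that is not tight. The $k$th arc and all arcs between the two are tight and interior, hence flat. Thus $h\le h_k\le h_l=h$.
\end{proof}

\subsection{The first arc}\label{ss:first}

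\begin{proposition}\label{prop:first}
If $\eta$ is small enough, the first arc of an $(\eta,\varepsilon(\eta))$-balanced path is not tight.
\end{proposition}

\begin{proof}
Suppose that $t_1=\eta$ for a sequence of such paths with $\eta\to0$. Constants are now independent of $\eta$. Write $\widehat Q=Q/R$ and $K_s=K-\frac12\dot R^2=\frac12R^2|\mathrm d\widehat Q/\mathrm dt|^2$, and consider \textsc{Sundman}'s function
\[
 \Sigma=\tfrac12R\dot R^2-hR .
\]
It is continuous on $(0,1)$ by Lemma~\ref{lem:arcs}(2). By \eqref{eq:sundman} and Lemma~\ref{lem:arcs}(5), $\Sigma(0+)=V_L$. On the $k$th arc we have $\dot R^2+R\ddot R=U+2h_k$ and $K=U+h_k$, which give
\begin{equation}\label{eq:Sigma}
 \dot\Sigma=\dot R\,\bigl(K_s+(h_k-h)\bigr),\qquad V-\Sigma=R\,\bigl(K_s-(h_k-h)\bigr).
\end{equation}

Let $t_*\le\frac12$ be the first zero of $\dot R$. Then $\Sigma$ is nondecreasing on $(0,t_*]$, so there
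\[
 V_L\le\Sigma\le\Sigma(t_*)=|h|R(t_*)\le C .
\]
In particular $R(t_*)\ge V_L/H$, and $\eta<t_*$ for small $\eta$ by \eqref{eq:holder}. On $(0,t_*)$ we use $\sigma=\log R$ as the independent variable and denote its derivative by a prime. Where $R\le V_L/(2H)$ we have $R\dot R^2\ge V_L$, and \eqref{eq:Sigma} gives
\begin{equation}\label{eq:Sigma2}
 \Sigma'\ge RK_s\ge\tfrac12V_L|\widehat Q'|^2,\qquad\Sigma'\ge V-\Sigma .
\end{equation}

\emph{Step 1: $\Sigma$ gains a definite amount on the first arc.}
By Lemma~\ref{lem:V} and compactness, there is $\kappa_0>0$ such that $V\ge V_L+2\kappa_0$ at all unit configurations within distance $\kappa_0$ of a collinear unit configuration. Let $\sigma_1=\log R(\eta)$, which tends to $-\infty$ by \eqref{eq:holder}. Let $\Sigma_1$ be the value of $\Sigma$ at $\sigma_1$, where the configuration is collinear.

If $\widehat Q$ travels a distance at least $\kappa_0$ on $[\sigma_1-1,\sigma_1]$, the first inequality in \eqref{eq:Sigma2} gives $\Sigma_1-V_L\ge\frac12V_L\kappa_0^2$. Otherwise the second gives $\Sigma_1-V_L\ge V_L+2\kappa_0-\Sigma_1$. In both cases
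\begin{equation}\label{eq:gain}
 \Sigma_1\ge V_L+\kappa_1,\qquad\kappa_1=\min\{\kappa_0,\tfrac12V_L\kappa_0^2\}.
\end{equation}

\emph{Step 2: a homothetic limit.}
The interval $[\sigma_1,\sigma_1/2]$ has length $\Lambda\to\infty$. For small $\eta$ it corresponds to times in $[\eta,t_*)$, where the energy is $h$ by Corollary~\ref{cor:interior}. Divide it into $\lfloor\sqrt\Lambda\rfloor$ equal pieces. At most $n$ of them have a node in their interior, and the total increase of $\Sigma$ is bounded. So we can select a piece with no node in its interior on which the increase of $\Sigma$ tends to $0$. Within distance $1$ of its midpoint there is a point at which
\[
 \Sigma'=RK_s=V-\Sigma\longrightarrow0 .
\]
Let $\bar t$ be the corresponding time, and apply the scaling \eqref{eq:scaling} with $\rho=R(\bar t)\to0$. This does not change the values of $\Sigma$ and $V$, and the rescaled energy $\rho h$ tends to $0$.

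At time $0$ the rescaled solutions have $R=1$, $\dot R>0$, and bounded $U$ and $K$. Along a subsequence their initial data converge to collision-free data of zero energy, with $V\ge V_L+\kappa_1$ by \eqref{eq:gain}. Near time $0$ the limit solution has $\dot R>0$ and constant $\frac12R\dot R^2$. By \eqref{eq:Sigma} it has $K_s=0$, so it is homothetic. After a time shift it is therefore $t^{2/3}Q^0$, where $Q^0$ is central with multiplier $2/9$ and $V(Q^0)>V_L$.

By continuous dependence on initial data, the convergence is uniform on compact subsets of $(0,\infty)$. Each such subset eventually lies within the selected piece, since the length of that piece tends to infinity. The rescaled solutions are tame on the piece. By Lemma~\ref{lem:tame}, $Q^0$ is equilateral, which contradicts $V(Q^0)>V_L$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
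Take $\eta$ as in Proposition~\ref{prop:first}, and let $Q$ be an $(\eta,\varepsilon(\eta))$-balanced path. Its first arc is not tight, and by symmetry neither is its last. With Corollary~\ref{cor:interior}, all arcs have the same energy $h<0$.

By \eqref{eq:jump}, $|w_k^+|=|w_k^-|$ at every node. Both vectors lie on the line $x_k^\perp\subset\R^2$ by \eqref{eq:orth}, so $w_k^+=\pm w_k^-$. Going through the nodes in order, we reflect the remainder of the path in the line $\R e_k$ whenever $w_k^+\ne w_k^-$. This does not change the mutual distances. Since also $p_k^+=p_k^-$, the resulting path is $C^1$ on $(0,1)$. It is therefore a collision-free solution of \eqref{eq:newton} with $J=0$. Both of its ends are equilateral by Lemma~\ref{lem:arcs}(5), which proves (1).

If one arc were flat, then by uniqueness for \eqref{eq:newton} the whole solution would lie on a line, contrary to (1). By Lemma~\ref{lem:arcs}(3), the syzygies are exactly the $n$ nodes. Body~$3$ is in the middle at each of them because $0<\theta_k<1$. This proves (2).

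The symmetry of the distances is part of Proposition~\ref{prop:balanced}. For even $n$, the time $\frac12$ is the midpoint of an arc. The triangle is nondegenerate there and all $\dot r_{ab}$ vanish, so the velocity is an infinitesimal rotation. As $J=0$, it is zero. This proves (3).

Finally, \eqref{eq:virial} gives $3|h|=A(Q)\le A_E$, that is, $(2|h|)^{3/2}\le2\pi V_E$. By \eqref{eq:lifetimes} and Lemma~\ref{lem:V} this is (4) for $T=1$. The scaling \eqref{eq:scaling} gives every negative energy.
\end{proof}

\section{Proof of Theorem \ref{thm:life}}\label{sc:life}
The proof compares \eqref{eq:gordon} with the exact value of the action.

\begin{lemma}\label{lem:action}
An ejection--collision solution with energy $h<0$ and lifetime $T$ has action $3|h|T$.
\end{lemma}

\begin{proof}
At a regularized binary collision, $U$ is locally integrable and $\dot I$ is continuous. So $\ddot I=2U+4h$ holds on $(0,T)$ in the sense of distributions. Near $t=0$ we have $U\ge V_L/R\to\infty$, so $I$ is convex and $\dot I$ has a finite limit $\gamma\ge0$. It follows that $U$, and hence $K=U+h$, is integrable near $0$. If $\gamma>0$, then $2K\ge\dot R^2\sim\gamma/(4t)$, which is not integrable. Thus $\gamma=0$.

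The same holds at $T$. Integrating $\ddot I$ gives $\int_0^TU\dd t=2|h|T$, and then $\int_0^TK\dd t=|h|T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:life}]
Lemma~\ref{lem:action} and \eqref{eq:gordon} give $3|h|T\ge\frac32(2\pi V_L)^{2/3}T^{1/3}$, which is $T\ge T_L(h)$. Equality forces $K=\frac12\dot R^2$ and $V=V_L$ almost everywhere. The solution is then homothetic, and equilateral by Lemma~\ref{lem:V}.
\end{proof}

\section{Outlook}\label{sc:outlook}

\subsection{Other syzygy sequences}
Theorem~\ref{thm:count} determines the possible numbers of syzygies. It does not decide which other sequences of middle bodies occur. The choice of a lightest body is used in Lemma~\ref{lem:monotone}, which keeps the nodes away from binary collisions, and in Lemma~\ref{lem:euler}, which makes the ends equilateral. A sequence with changing middle body would need a substitute for the inequalities $f_1,f_2\ge0$.

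\subsection{More bodies}
The flattening and convexity arguments apply equally to $d+1$ bodies in $\R^d$, where a syzygy is replaced by an instant at which all bodies lie in a hyperplane. For $d\ge3$ we have no analogue of Lemma~\ref{lem:binary}. We therefore leave open whether four bodies in space can collapse after any prescribed number of coplanar instants.

\subsection{Free fall}
For every choice of masses, Corollary~\ref{cor:fall} gives infinitely many pairwise non-similar labelled triangles that collapse when released from rest. We do not know whether the triangle with $k$ syzygies, all with body~$3$ in the middle, is unique up to similarity.

\begin{thebibliography}{LOSQ26}

\bibitem[AC98]{AC98} A.~Albouy and A.~Chenciner, \emph{Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. \textbf{131} (1998), 151--184.

\bibitem[ACS12]{ACS12} A.~Albouy, H.~E.~Cabral and A.~A.~Santos, \emph{Some problems on the classical $n$-body problem}, Celest. Mech. Dyn. Astron. \textbf{113} (2012), 369--375.

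\bibitem[BS08]{BS08} V.~Barutello and S.~Secchi, \emph{Morse index properties of colliding solutions to the $N$-body problem}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{25} (2008), 539--565.

\bibitem[CM00]{CM00} A.~Chenciner and R.~Montgomery, \emph{A remarkable periodic solution of the three-body problem in the case of equal masses}, Ann. of Math. \textbf{152} (2000), 881--901.

\bibitem[Dev80]{Dev80} R.~L.~Devaney, \emph{Triple collision in the planar isosceles three body problem}, Invent. Math. \textbf{60} (1980), 249--267.

\bibitem[Gor77]{Gor77} W.~B.~Gordon, \emph{A minimizing property of Keplerian orbits}, Amer. J. Math. \textbf{99} (1977), 961--971.

\bibitem[Hem71]{Hem71} J.~A.~Hempel, \emph{Multiple solutions for a class of nonlinear boundary value problems}, Indiana Univ. Math. J. \textbf{20} (1971), 983--996.

\bibitem[LOSQ26]{LOSQ26} M.~Link, L.~Osburg, M.~Scholz and M.~Quaschner, \emph{Dropping three bodies: moment of inertia and side ordering}, arXiv preprint, November 2026.

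\bibitem[Mar02]{Mar02} C.~Marchal, \emph{How the method of minimization of action avoids singularities}, Celest. Mech. Dyn. Astron. \textbf{83} (2002), 325--353.

\bibitem[MM15]{MM15} R.~Moeckel and R.~Montgomery, \emph{Realizing all reduced syzygy sequences in the planar three-body problem}, Nonlinearity \textbf{28} (2015), 1919--1935.

\bibitem[MMS18]{MMS18} R.~Moeckel, R.~Montgomery and H.~S\'anchez Morgado, \emph{Free time minimizers for the three-body problem}, Celest. Mech. Dyn. Astron. \textbf{130} (2018), article 28.

\bibitem[MMV12]{MMV12} R.~Moeckel, R.~Montgomery and A.~Venturelli, \emph{From brake to syzygy}, Arch. Ration. Mech. Anal. \textbf{204} (2012), 1009--1060.

\bibitem[Moe81]{Moe81} R.~Moeckel, \emph{Orbits of the three-body problem which pass infinitely close to triple collision}, Amer. J. Math. \textbf{103} (1981), 1323--1341.

\bibitem[Moe89]{Moe89} R.~Moeckel, \emph{Chaotic dynamics near triple collision}, Arch. Ration. Mech. Anal. \textbf{107} (1989), 37--69.

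\bibitem[Mon07]{Mon07} R.~Montgomery, \emph{The zero angular momentum, three-body problem: all but one solution has syzygies}, Ergodic Theory Dynam. Systems \textbf{27} (2007), 1933--1946. The questions are cited from the section ``Discussion. Open questions'' of the preprint arXiv:math/0601269.

\bibitem[Neh61]{Neh61} Z.~Nehari, \emph{Characteristic values associated with a class of nonlinear second-order differential equations}, Acta Math. \textbf{105} (1961), 141--175.

\bibitem[SM71]{SM71} C.~L.~Siegel and J.~K.~Moser, \emph{Lectures on Celestial Mechanics}, Springer, 1971.

\bibitem[SM88]{SM88} C.~Sim\'o and R.~Mart\'inez, \emph{Qualitative study of the planar isosceles three-body problem}, Celest. Mech. \textbf{41} (1988), 179--251.

\bibitem[TM15]{TM15} K.~Tanikawa and S.~Mikkola, \emph{Symbol sequences and orbits of the free-fall three-body problem}, Publ. Astron. Soc. Japan \textbf{67} (2015), article 115.

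\bibitem[Wa\.z47]{Waz47} T.~Wa\.zewski, \emph{Sur un principe topologique de l'examen de l'allure asymptotique des int\'egrales des \'equations diff\'erentielles ordinaires}, Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\bibitem[Win41]{Win41} A.~Wintner, \emph{The Analytical Foundations of Celestial Mechanics}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
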